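\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{oldthm}{Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\mathcal S}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \emph{#2.}\ }
\title{Counting ducks on the two-torus: the sharp number of limit cycles for non-integer rotation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Schurov and Solodovnikov showed that a slow-fast system on the two-torus with a convex slow curve can have any odd number of canard cycles with half-integer rotation number. We determine the maximal number of all limit cycles of a generic system with such a slow curve, for every non-integer rational rotation number whose denominator is at most $e^{c/\eps}$. The maximum is $2m+2$, where $m$ is the number of $2$-cycles of the singular release map, and it is attained by canards for each of these rotation numbers. The exponential restriction on the denominator is optimal up to the constant $c$. We also prove the two conjectures of Schurov and Solodovnikov on unconnected slow curves.
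\end{abstract}

\section{Introduction}
We study the systems
\begin{equation}\label{eq:main}
\dot x=f(x,y,\eps),\quad \dot y=\eps g(x,y,\eps),\qquad (x,y)\in\mathbb R^2/(2\pi\mathbb Z^2),\quad g>0,
\end{equation}
with small $\eps>0$. The \emph{slow curve} $M=\{f(x,y,0)=0\}$ has stable and unstable arcs separated by folds. Informally, a \emph{canard} is a trajectory that follows arcs of both kinds over distances that do not shrink with $\eps$.

Guckenheimer and Ilyashenko~\cite{GI} discovered that on the torus canard cycles appear without auxiliary parameters, and Schurov~\cite{S1} proved that this is generic. Such cycles correspond to periodic orbits of the Poincar\'e map of a circle $y=\mathrm{const}$. The rotation number $\rho(\eps)$ of this map is continuous and unbounded, so it takes all large rational values. If $\rho=p/q$ in lowest terms, every closed trajectory makes $q$ passes along the $y$-axis.

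For $q=1$ and a generic system with a connected contractible slow curve, the number of limit cycles is at most the number of folds~\cite{S2}. For $q=2$ there is no bound of this kind.

\begin{oldthm}[Schurov and Solodovnikov~\cite{SS}]
For every odd $l$ there is an open set of systems with a convex slow curve, each of which has exactly $l$ two-pass canard cycles for $\eps$ in a sequence of intervals accumulating at zero.
\end{oldthm}

This theorem says nothing about $q\ge3$ or about even $l$. It also gives no upper bound for the total number of limit cycles. We know of no later result on these questions. (Huzak and Jard\'on-Kojakhmetov~\cite{HJ} obtain many cycles of any knot type, but their slow curves have many components and no folds, and their cycles are not canards.)

Theorem~\ref{thm:A} below answers these questions for an open and dense set of systems with a convex slow curve. It gives the exact maximal number of limit cycles for each non-integer rotation number, uniformly for $q$ up to an exponential of $1/\eps$. One would like the same bound for all $q$. Theorem~\ref{thm:B} shows that this is false, and that it can fail already for exponentially large $q$. Theorem~\ref{thm:C} settles the conjectures stated in~\cite{SS}.

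The release map, and the use of its $2$-cycles to produce canards, are due to~\cite{SS}. Our main observation is that for $q\ge2$ the rescaled Poincar\'e map behaves like a critical circle map with negative Schwarzian derivative, except in two exponentially small windows. We treat it with ideas of Singer~\cite{Si} and with a variant of the cross-ratio inequality of \'Swi\k{a}tek~\cite{Sw}.

\section{Main results}
All functions are $C^\infty$, and the space of systems has the $C^\infty$ topology. After division by $g$ we have $g\equiv1$. The first two definitions follow~\cite{SS}.

\begin{definition}
The slow curve is \emph{simple} if it is a smooth convex closed curve inside the square $|x|,|y|<\pi$. It is \emph{nondegenerate} if $f_x\ne0$ on $M$ except at the two folds, $f_{xx}f_y\ne0$ at the folds, and the numbers $A^\pm$ defined below are different.
\end{definition}

We change coordinates, preserving the circles $y=\mathrm{const}$, so that the folds are $(0,\pm1)$ and $f>0$ outside the oval. Over $(-1,1)$ the curve consists of a stable branch $x=M^-(y)<0$ and an unstable branch $x=M^+(y)>0$. Put $\lambda^\pm(y)=f_x(M^\pm(y),y,0)$ and
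\[
\Lambda^+(y)=\int_{-1}^y\lambda^+,\qquad \Lambda^-(y)=\int_y^1|\lambda^-|,\qquad A^+=\Lambda^+(1),\qquad A^-=\Lambda^-(-1).
\]

\begin{definition}
Fix a small $\delta>0$ and let $I_\delta=[-1+\delta,1-\delta]$. A trajectory is a \emph{canard} if it meets $\Sigma^-=\{0\}\times I_\delta$ or $\Sigma^+=\{\pi\}\times I_\delta$.
\end{definition}

The decreasing map
\[
\phi=\Lambda^-\circ(\Lambda^+)^{-1}\colon[0,A^+]\to[0,A^-]
\]
is conjugate by $\Lambda^+$ to the singular release map $\beta$ of~\cite{SS}. It has a unique fixed point $s^*$. We write $\phi^2=\phi\circ\phi$.

\begin{definition}
A system with a simple nondegenerate slow curve is \emph{regular} if all fixed points of $\phi^2$ are hyperbolic. We denote by $m$ the number of $2$-cycles of $\phi$, so that $\phi^2$ has $2m+1$ fixed points.
\end{definition}

The rotation number $\rho(\eps)\in\mathbb R$ is computed for the lift of the Poincar\'e map given by the flow on the plane. It is comparable to $1/\eps$.

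\begin{theorem}\label{thm:A}
Regular systems are open and dense among the systems with a simple nondegenerate slow curve. The number $m$ is locally constant, and it takes every value $m\ge0$ for every prescribed slow curve.

For a regular system and every small $\delta$ there are $\alpha>0$ and $\rho_0$ with the following properties. Let $p/q\ge\rho_0$ be an irreducible fraction with $2\le q\le e^{\alpha p/q}$.
\begin{enumerate}
\item For every $\eps$ with $\rho(\eps)=p/q$ there are at most $2m+2$ closed trajectories. If $q\ge3$, they are all canards.
\item For each $j=0,\dots,m$ there is an interval of $\eps$ on which $\rho=p/q$ and there are exactly $2j+2$ closed trajectories. They are all hyperbolic canard cycles.
\item If $q=2$, there is also an interval on which $\rho=p/q$ and there are exactly $2m+2$ closed trajectories, exactly one of which is not a canard.
\end{enumerate}
\end{theorem}

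\begin{remark}
For any non-integer rational $r$ the theorem applies to $p/q=n+r$ for all large $n$, and the resulting intervals accumulate at zero. Items 2 and 3 show that every number $l\ge1$ of canard cycles occurs on an open set of systems. Item 3 is the theorem of~\cite{SS}, completed by the count of the non-canard cycles.
\end{remark}

\begin{theorem}\label{thm:B}
\begin{enumerate}
\item For every $N$ there are $a>0$ and a nonempty open set of regular systems with $m=0$ that have the following property. For every large $n$ there is an interval of $\eps$ on which $\rho=p/q\in(n,n+1)$, $q\le2e^{an}$, and there are at least $N$ canard limit cycles.
\item A residual set of regular systems has the following property. For every even $l\ge2$ there are intervals of $\eps$, accumulating at zero, on which there are exactly $l$ closed trajectories, all of them hyperbolic canard cycles.
\end{enumerate}
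\end{theorem}

\begin{remark}
By item 1, the bound $e^{\alpha p/q}$ in Theorem~\ref{thm:A} cannot be replaced by a superexponential one. We do not determine the best $\alpha$ for a given system. Item 2 adapts to our setting a theorem of Shilin~\cite{Sh} on generic families of circle diffeomorphisms.
\end{remark}

In Section~\ref{sec:main} we derive Theorem~\ref{thm:A} from two approximation lemmas, which are proved in Section~\ref{sec:approx}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:long}. Section~\ref{sec:unconn} deals with unconnected slow curves.

\section{Proof of the main result}\label{sec:main}
\subsection{Settings and notations}
Let $P$ be the Poincar\'e map of $\Gamma=\{y=-\pi\}$. Put
\[
\gamma=|\phi'(s^*)|,\qquad J(s)=s-\phi^2(s),\quad s\in[s^*,A^+].
\]
Then $J(s^*)=0$, $J'(s^*)=1-\gamma^2$ and $J(A^+)=A^+-A^-$. A system is regular exactly when all zeros of $J$ are simple, and then $J$ has $m$ zeros in $(s^*,A^+)$.

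The change $(x,y)\mapsto(-x,-y)$, combined with time reversal, replaces $\phi$ by $\phi^{-1}$. It preserves $\rho$, $m$ and the class of canards. So in counting cycles we may assume that $\gamma>1$.

The letters $c,C$ denote positive constants independent of $\eps$, $p$ and $q$, which may change from line to line. We write $u\asymp v$ if $c\le u/v\le C$. The term $o(1)$ refers to $\eps\to0$ and is uniform in $p/q$.

\subsection{Preliminary results}
The derivative of a transition map along a trajectory equals $\exp(\eps^{-1}\int f_x\,dy)$. Since $\frac{d}{dy}\log|f|=f_x/\eps+f_y/f$ along trajectories, we have
\begin{equation}\label{eq:rough}
\int_Yf_x\,dy=O(\eps)\ \text{ for a fixed segment $Y$ disjoint from }[-1,1],\qquad
\Bigl|\int_Yf_x\,dy\Bigr|\le C|Y|\ \text{ for any }Y.
\end{equation}

We use Fenichel's theorem~\cite{Fe} in the following form. Over any segment in $(-1,1)$ there are trajectories $x=S^\pm(y,\eps)$, of any prescribed finite smoothness in $(y,\eps)$ up to $\eps=0$, with $S^\pm(y,0)=M^\pm(y)$.

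Trajectories cannot cross the line $x=\pi$ downwards, and $f\ge c$ for $2\le y\le3$. Hence $\rho\asymp1/\eps$ for small $\eps$, and $\rho\le C/\eps$ always.

The Schwarzian derivative $\Sch F=F'''/F'-\frac32(F''/F')^2$ satisfies $\Sch(F\circ G)=(\Sch F\circ G)G'^2+\Sch G$. If $F'>0$ and $\Sch F\le0$ on an interval, then $(F')^{-1/2}$ is convex there, and strictly convex if $\Sch F<0$. Put
\[
B_F(u,v)=\frac{F'(u)F'(v)(u-v)^2}{(F(u)-F(v))^2}.
\]
This expression is invariant under M\"obius changes of coordinates in the source and in the target. Estimating $(F')^{-1/2}$ by its chord in $F(v)-F(u)=\int_u^vF'$ gives
\begin{equation}\label{eq:B1}
B_F(u,v)\le1\quad\text{if }\Sch F\le0\text{ on }[u,v].
\end{equation}

\subsection{Approximation of the Poincar\'e map}
The first lemma describes one pass. It refines the estimates of~\cite{GI,S1,SS} by controlling three derivatives. Given the point $\xi^+$ of the lemma, let $s(x)$ be the point of $[0,A^+]$ nearest to $-\eps\log|x-\xi^+|$.

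\begin{lemma}\label{lem:pass}
Let $\eta>0$. For every sufficiently small $\kappa>0$ there are points $\xi^\pm(\eps)\in\Gamma$, continuous in $\eps$, such that the following holds for small $\eps$.
\begin{enumerate}
\item[(i)] For $s\in[\kappa,A^+-\kappa]$,
\[
P(\xi^+\pm e^{-s/\eps})=\xi^-\mp e^{-\phi_\pm(s)/\eps},
\]
where $\phi_\pm\to\phi$ in $C^3$ and $\phi_+-\phi_-=O(\eps)$. The corresponding trajectory passes from $M^+$ to $M^-$ at $y=(\Lambda^+)^{-1}(s)+o(1)$. It crosses the line $x=\pi$ for the upper sign and the line $x=0$ for the lower sign.
\item[(ii)] $|\eps\log P'(x)-s(x)+\phi(s(x))|\le\eta$ for all $x\in\Gamma$.
\end{enumerate}
\end{lemma}

The second lemma describes $q$ passes. It says that near $\xi^+$ the first two passes decide everything, and the other $q-2$ only contribute a factor $e^{L/\eps}$ of size polynomial in $q$.

\begin{lemma}\label{lem:return}
Assume that $\gamma>1$. Fix a small $\sigma>0$, a point $\bar s\in(s^*+\sigma,A^+)$ and $\eta>0$, and then a small $\kappa$. Put $W=\{x: s(x)\ge s^*+\sigma\}$. There are $c_0,C>0$ with the following property. If $\eps$ is small, $\rho(\eps)=p/q$ and $2\le q\le e^{c_0/\eps}$, then there are a segment $T=[x_0,x_1]\supset W$ and a number $L$, $|L|\le C\eps\log q$, such that for $h=P^q$:
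\begin{enumerate}
\item[(i)] $x_0$ and $x_1$ are neighbouring points of one periodic orbit, $h'(x_i)\ge1$, and $|s(x_i)-s^*|<\sigma$. If $q\ge3$, then $|s-s^*|<\sigma$ on $P^2(T)$. Also $|\xi^--\xi^+|\le e^{-(s^*+o(1))/\eps}$.
\item[(ii)] $\Sch h<0$ on $T\setminus W$.
\item[(iii)] $|\eps\log h'-J(s)-L|\le\eta$ on $W$. On either side of $\xi^+$, the difference $\eps\log h'-J(s)-L$ tends to zero in $C^1$ as a function of $s\in[s^*+\sigma,\bar s]$.
\item[(iv)] For $s\in[s^*+\sigma,\bar s]$,
\[
h(\xi^+\pm e^{-s/\eps})-h(\xi^+)=\pm e^{(L-\phi^2(s)+o(1))/\eps}.
\]
\end{enumerate}
\end{lemma}

The proofs use only upper bounds for finitely many derivatives of $f$, and lower bounds for $|f|$, $|f_x|$ and $\gamma-1$ on fixed compact sets. So the constants and the $o(1)$ terms in both lemmas are locally uniform in $f$.

\subsection{Proof modulo approximation lemmas}
We begin with the freedom in the choice of $J$; compare the realization lemma in~\cite{SS}.

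\begin{lemma}\label{lem:real}
For a prescribed simple slow curve, the sign of $A^+-A^-$ and the value of $\gamma$ can be chosen arbitrarily. After that, $\phi^2|_{[s^*,A^+]}$ can be replaced by any increasing diffeomorphism with the same germs at the ends. Small changes of $\gamma$, and small changes of $\phi^2$ on a fixed compact subset of $(s^*,A^+)$, are produced by small perturbations of $f$.
\end{lemma}

\begin{proof}
Multiply $f$ by a positive function equal to $1$ near the folds. This keeps $M$, and replaces $\lambda^\pm$ by arbitrary functions with the same signs and the same germs at $\pm1$. In this way we choose the sign of $A^+-A^-$. To choose $\gamma$, change $\lambda^-$ near $y^*=(\Lambda^+)^{-1}(s^*)$, keeping its integrals over both sides of $y^*$.

Finally, $\phi=\phi^2\circ(\phi|_{[s^*,A^+]})^{-1}$ on $[0,s^*]$, and $\lambda^-=(\phi\circ\Lambda^+)'$. These formulas turn the required change of $\phi^2$ into a change of $\lambda^-$ on a compact subset of $(-1,y^*)$.
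\end{proof}

Lemma~\ref{lem:real} shows that every $m$ occurs. Together with Sard's theorem it shows that regular systems are dense. They form an open set on which $m$ is locally constant, because $J(A^+)\ne0$ and $J$ depends continuously on $f$: uniformly up to $A^+$, and in $C^2$ away from $A^+$. It remains to prove items 1--3 of Theorem~\ref{thm:A}.

\step1{Choice of constants}
Let $s^*=s_0<s_1<\dots<s_m$ be the zeros of $J$, and put $s_{m+1}=A^+$. The sign of $J$ on $(s_j,s_{j+1})$ is $(-1)^{j+1}$. Since $\phi^2$ is increasing and fixes $s_j$, we can choose
\[
s_j<a_j<b_j<c_j<s_{j+1},\qquad b_j<\phi^2(c_j),\qquad j=0,\dots,m.
\]
Fix a small $\sigma<a_0-s^*$ and a point $\bar s\in(c_m,A^+)$. Let $\delta$ be so small that $(\Lambda^+)^{-1}[s^*-\sigma,\bar s]$ lies in the interior of $I_\delta$. By Lemma~\ref{lem:pass}(i), every point with $s(x)\in[s^*-\sigma,\bar s]$ lies on a canard.

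Choose $\eta$ so small that $b_j<\phi^2(c_j)-3\eta$ for all $j$, and that the set $\{s\ge s^*+\sigma:|J(s)|\le3\eta\}$ consists of $m$ segments around $s_1,\dots,s_m$. We require that $J'\ne0$ on these segments and that they avoid the points $s^*+\sigma$, $a_j$, $c_j$ and $\bar s$. Then fix a small $\kappa$. Since $\rho\le C/\eps$, we can choose $\alpha$ and $\rho_0$ so that Lemma~\ref{lem:return} applies and $|L|\le\eta$ whenever $\rho(\eps)=p/q$ is as in the theorem.

\step2{Upper bound}
Let $\Delta(x)=h(x)-x$ on $T$. Each periodic orbit has exactly one point in $[x_0,x_1)$. So the number of closed trajectories equals the number of zeros of $\Delta$ in $[x_0,x_1)$.

By Lemma~\ref{lem:return}(iii), $\Delta'$ has exactly $2m$ zeros in $W$: one on each side of $\xi^+$ for each of the $m$ segments of Step 1. On each component of $T\setminus W$ the function $(h')^{-1/2}$ is strictly convex, and it is at most $1$ at the endpoint $x_i$. Hence it takes the value $1$ at most once inside that component.

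Thus $\Delta'$ has at most $2m+2$ zeros inside $T$. By Rolle's theorem the zeros of $\Delta$ cut $T$ into at most $2m+2$ intervals. If $q\ge3$, every periodic orbit meets $P^2(T)$, and so it gives a canard. This proves item 1.

\step3{Exact count}
Put $d=\Delta(\xi^+)$. By Lemma~\ref{lem:return}(iv),
\begin{equation}\label{eq:Delta}
\Delta(\xi^+\pm e^{-s/\eps})=d\pm e^{-s/\eps}\bigl(e^{(J(s)+L+o(1))/\eps}-1\bigr).
\end{equation}
Suppose that $|d|\le e^{-b_j/\eps}$. For $i\le j$, the sign of $\Delta(\xi^+\pm e^{-a_i/\eps})$ is $\pm(-1)^{i+1}$. These $2j+2$ signs alternate along $T$. Counting $x_0$, we get at least $2j+2$ closed trajectories.

Now suppose that $|d|=e^{-b_j/\eps}$, and let $Z=\{x:s(x)\ge c_j\}$. Since $h$ is monotone, on $Z$ we have
\[
|\Delta-d|\le e^{-(\phi^2(c_j)-2\eta)/\eps}+e^{-c_j/\eps}<|d|.
\]
So $\Delta$ has no zeros in $Z$. The segment $Z$ contains $2(m-j)$ zeros of $\Delta'$, which leaves at most $2j+2$ of them in the rest of the interior of $T$.

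Every interval between consecutive zeros of $\Delta$ contains one of these remaining zeros. For the intervals not containing $Z$ this is Rolle's theorem. In the interval containing $Z$, the derivative $\Delta'$ takes opposite signs at some points to the left and to the right of $Z$. But it has the same sign at both ends of $Z$, so it vanishes outside $Z$.

Hence there are exactly $2j+2$ closed trajectories. Each has a point in $T\setminus Z$, and so is a canard.

All zeros of $\Delta'$ have now been accounted for, so the zeros of $\Delta$ inside $T$ are simple. Moreover, $\Delta>0$ just to the right of $x_0$ and $\Delta<0$ just to the left of $x_1$. Therefore the orbit of $x_0$ repels on both sides. If $h'(x_0)=1$, this forces $h''(x_0)=0$. Then $h'''(x_0)=\Sch h(x_0)<0$ and $x_0$ attracts, a contradiction. So all the cycles are hyperbolic.

\step4{Choice of $\eps$}
In terms of the lift $\widetilde P$, we have $d=\widetilde P^q(\xi^+)-\xi^+-2\pi p$. This formula defines a continuous function $d(\eps)$ for all small $\eps$. It has the sign of $\rho(\eps)-p/q$ when $\rho(\eps)\ne p/q$. So it vanishes at some $\eps_*$ with $\rho(\eps_*)=p/q$.

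Let $E$ be the connected component of the compact set $\{\rho=p/q\}$ that contains $\eps_*$. At a point of $E$ where $|d|\le e^{-b_j/\eps}$, the function $\Delta$ changes sign, so this point is interior to $E$. Thus $|d|>e^{-b_j/\eps}$ at the ends of $E$, and $|d|=e^{-b_j/\eps}$ somewhere in $E$. The conclusion of Step 3 holds there, and by hyperbolicity it holds on an interval. This proves item 2.

\step5{The case $q=2$}
Take $\eps=\eps_*$. Steps 2 and 3, with $j=m$ and without $Z$, give exactly $2m+2$ cycles, all hyperbolic. One of them passes through $\xi^+$. Each of the others has a point with $s^*-\sigma\le s\le a_m$ and is a canard.

Consider the cycle through $\xi^+$. On its first pass it lies between the two trajectories with $s=A^+-\kappa$, so it stays close to $M^+$ over $I_\delta$. Lemmas~\ref{lem:pass}(i) and~\ref{lem:return}(i) give $s(P(\xi^+))\le\phi(A^+-\kappa)+o(1)$. For small $\kappa$, the second pass therefore lies between two trajectories that reach $M^-$ to the left of $I_\delta$. So this cycle is not a canard. All these properties persist on an interval of $\eps$, which proves item 3.\qed

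\section{Proof of approximations of the Poincar\'e map}\label{sec:approx}
\subsection{One pass}
\begin{proof}[Proof of Lemma~\ref{lem:pass}]
Take a segment $Y\subset(-1,1)$ such that $[\kappa,A^+-\kappa]$ lies in the interior of $\Lambda^+(Y)$. Take Fenichel trajectories $S^\pm$ over a larger segment $[-1+\theta,1-\theta]$, where $\theta$ is chosen in Step 2. Let $\xi^+$ be the point where the backward continuation of $S^+$ meets $\Gamma$. Let $\xi^-$ be the point where the forward continuation of $S^-$ meets $\Gamma$. For $y\in Y$ consider the trajectory through $(\pi,y)$ or $(0,y)$.

\step1{Motion along the slow curve}
In backward time $t$ the trajectory stays in $0\le x\le\pi$ until it reaches the section $y=-1+\theta$. The difference $z=x-S^+$ satisfies
\[
\dot z=-z\,k(z,y-\eps t,\eps),\qquad k\ge c,\qquad k(0,\cdot,\eps)=f_x(S^+,\cdot,\eps).
\]
Hence $|z|\le Ce^{-ct}$. Differentiate the equation $\frac d{dt}\log|z|=-k$ with respect to $y$. In the resulting linear equations the coefficient $zk_z$ is integrable in $t$. By induction, $\partial_y^j\log|z|=O(1+t)$ and $\partial_y^jz=O((1+t)^je^{-ct})$ for $j\le3$.

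It follows that $\int(k(z,\cdot)-k(0,\cdot))\,dt$, taken over $0\le t\le(y+1-\theta)/\eps$, is bounded in $C^3(Y)$. Indeed, the terms coming from the upper limit are exponentially small. So on the section $y=-1+\theta$,
\[
-\eps\log|z|=\Lambda^+(y)-\Lambda^+(-1+\theta)+O(\eps)\quad\text{in }C^3(Y).
\]

\step2{Passage of the fold}
Let $Q$ be the backward transition map from $y=-1+\theta$ to $\Gamma$. By~\eqref{eq:rough}, for small $\eps$ all intermediate transition maps have derivatives between $e^{-C\theta/\eps}$ and $e^{C\theta/\eps}$, with $C$ independent of $\theta$. The higher variational equations then give $|Q^{(j)}|\le e^{C\theta/\eps}$ for $j\le5$, with a larger $C$.

On the other hand, $|z|\le e^{-c/\eps}$ with $c$ independent of small $\theta$. Fix $\theta$ with $C\theta\ll c$. Then
\[
Q(S^++z)-\xi^+=Q'(S^+)\,z\,(1+\omega(y)),
\]
where $\omega$ is exponentially small in $C^3(Y)$.

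The backward continuation of $S^+$ tends to $M^+$ over every compact subset of $(-1,-1+\theta]$. So~\eqref{eq:rough} gives $\eps\log Q'(S^+)\to-\Lambda^+(-1+\theta)$. Consequently the initial point $x\in\Gamma$ of our trajectory satisfies the first of the relations
\[
-\eps\log|x-\xi^+|=\Lambda^+(y)+e_+(\eps)+O(\eps),\qquad
-\eps\log|P(x)-\xi^-|=\Lambda^-(y)+e_-(\eps)+O(\eps).
\]
The second one is obtained in the same way in forward time. Both hold in $C^3(Y)$. The numbers $e_\pm(\eps)$ tend to zero and are the same for the starting lines $x=\pi$ and $x=0$.

For the line $x=\pi$ we have $x>\xi^+$ and $P(x)<\xi^-$. For the line $x=0$ both inequalities are reversed. Eliminating $y$, we get $\phi_\pm(s)=\phi(s-e_+)+e_-+O(\eps)$ in $C^3$. This proves (i).

\step3{The derivative}
For $\kappa\le s\le A^+-\kappa$, (i) gives $P'=|\phi_\pm'|e^{(s-\phi_\pm)/\eps}$, and (ii) follows.

A trajectory with $s>A^+-\kappa$ lies between the two trajectories with $s=A^+-\kappa$. So it tends to $M^+$ over compact subsets of $(-1,y_\kappa)$, where $y_\kappa=(\Lambda^+)^{-1}(A^+-\kappa)$. By~\eqref{eq:rough}, $\eps\log P'=A^++O(1-y_\kappa)+o(1)$. In the same way, for $s<\kappa$ the value $\eps\log P'$ is close to $-A^-$. This gives (ii) if $\kappa$ is small.
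\end{proof}

\subsection{A periodic orbit far from the windows}
Let $\gamma>1$. Fix $\sigma_0>0$ and $1<\gamma_1<\gamma_2$ such that $\gamma_1<|\phi'|<\gamma_2$ on $[s^*-\sigma_0,s^*+\sigma_0]\subset(0,A^+)$. In Lemma~\ref{lem:return}, ``small $\sigma$'' means $\gamma_2\sigma<\sigma_0$.

Let $s_\eps=s^*+o(1)$ be the fixed point of $\phi_+$. Put
\[
r=e^{-s_\eps/\eps},\qquad u=(x-\xi^+)/r,\qquad \tau=(\xi^--\xi^+)/r,
\]
where the differences are taken in $[-\pi,\pi)$. On the set $X=\{e^{-\sigma_0/\eps}\le|u|\le e^{\sigma_0/\eps}\}$, Lemma~\ref{lem:pass} reads
\begin{equation}\label{eq:model}
P(u)=\tau-\frac1{H(u)},\qquad H(\pm e^t)=\pm e^{g_\pm(t)},\qquad g_\pm(t)=\frac{\phi_\pm(s_\eps-\eps t)-s_\eps}{\eps}.
\end{equation}
Here $g_+(0)=0$, $g_+-g_-=O(1)$, $\gamma_1\le g_\pm'\le\gamma_2$, and $g_\pm'',g_\pm'''=O(\eps)$. In particular,
\[
u^2\,\Sch P=u^2\,\Sch H=\tfrac12(1-g_\pm'^2)+\Sch g_\pm<0\quad\text{on }X.
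\]

The map $P$ sends the arc $|u|\ge1$ into a bounded neighbourhood of $\tau$. If $|\tau|$ is large, this arc is mapped into itself, and $\rho$ is an integer. So for $q\ge2$ we have $|\tau|\le C$. This is the last assertion of Lemma~\ref{lem:return}(i).

Identify $\Gamma$ with $\mathbb R\cup\{\infty\}$ by a homeomorphism that coincides with $u$ for $|u|\le1/r$. The first formula in~\eqref{eq:model} now defines a homeomorphism $H$ of the whole circle. We use nothing about it outside $X$ except monotonicity.

\begin{lemma}\label{lem:far}
There are $c,C>0$ such that, if $\rho(\eps)=p/q$ and $2\le q\le e^{c/\eps}$, then $P$ has a periodic orbit with multiplier at least $1$ that lies in $\{q^{-C}\le|u|\le q^C\}$.
\end{lemma}

\begin{proof}
\step1{Modification in the windows}
Let $w=2e^{-\sigma_0/\eps}$. We call the arcs $|u|\le w$ and $|u|\ge1/w$ \emph{windows}, and their four ends \emph{break points}. For $w/2\le|u|\le w$ we have $|H|\asymp H(w)$ and $H'\asymp H(w)/w$. Together with monotonicity this gives
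\[
\frac{H(u)-H(-w)}{H(w)-H(u)}\asymp\frac{u+w}{w-u},\qquad |u|<w.
\]
On this window replace $H$ by the M\"obius map $H_\nu$ for which the left side equals $\nu$ times the right side. Do the same in the other window, using the coordinate $-1/u$ in the source and in the target. In that coordinate $H$ has the same properties, with $g_\pm(t)$ replaced by $-g_\mp(-t)$.

We obtain a continuous monotone family with $H_{1/C}\le H\le H_C$. Hence, for some $\nu\in[1/C,C]$, the homeomorphism $\hat P=\tau-1/H_\nu$ has rotation number $p/q$.

The map $\hat P$ is piecewise smooth. It has a periodic orbit whose right or left multiplier is at least $1$. Indeed, either $\hat P^q$ is the identity, or we can take the repelling end of an interval between its fixed points. Below we use the corresponding one-sided derivatives. It suffices to prove the required bounds for this orbit. For small $c$ they imply that it avoids the windows, and so is an orbit of $P$.

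\step2{A two-point estimate}
Let $\langle u\rangle$ be the point of $[w,1/w]$ nearest to $|u|$, and put $t(u)=\log\langle u\rangle$. We claim that $B=B_{\hat P}=B_{H_\nu}$ satisfies
\begin{equation}\label{eq:B2}
\log B(u,v)\le C-(\gamma_1-1)\,|t(u)-t(v)|\quad\text{for all }u\ne v.
\end{equation}
Put $\ell(z)=H(z)/z$ for $z\in[w,1/w]$. If $z\le z'$, then
\[
(z/z')^{\gamma_2-1}\le\ell(z)/\ell(z')\le(z/z')^{\gamma_1-1}.
\]
Suppose that $\langle u\rangle\le\langle v\rangle$. There are three cases.

If $|u|,|v|\le1/w$, then $H_\nu'\asymp\ell(\langle\cdot\rangle)$ between $u$ and $v$. On a definite fraction of this interval $\langle\cdot\rangle\ge\langle v\rangle/2$. So the mean value of $H_\nu'$ is $\asymp\ell(\langle v\rangle)$, and $B\asymp\ell(\langle u\rangle)/\ell(\langle v\rangle)$.

If $|u|,|v|\ge w$, we apply the same argument in the coordinate $-1/u$.

If $|u|\le w$ and $|v|\ge1/w$, then $B$ is comparable to the product of $H_\nu'(u)$ and the derivative at $v$ in the coordinate $-1/v$. This product is $\asymp\ell(w)/\ell(1/w)$. The claim follows in all three cases.

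In addition,~\eqref{eq:B1} gives $B(u,v)\le1$ if $u$ and $v$ are joined by a closed arc without break points.

\step3{Averaging over the orbit}
Number the points of the orbit in cyclic order as $u_i$, $i\in\mathbb Z/q$. Then $\hat P(u_i)=u_{i+p}$. Put $t_i=t(u_i)$. For $1\le k<q$ the differences in the product $\prod_iB(u_i,u_{i+k})$ cancel. So this product is the square of the multiplier, and
\[
\sum_i\log B(u_i,u_{i+k})\ge0.
\]
At most $8k$ of the arcs $[u_i,u_{i+k}]$ contain a break point. The terms for these arcs are at most $C$, and all other terms are nonpositive. By~\eqref{eq:B2}, for every set $I$ of indices,
\begin{equation}\label{eq:bmo}
\sum_{i\in I}|t_i-t_{i+k}|\le C(|I|+k).
\end{equation}

Since $|\tau|\le C$, the map $\hat P$ sends the points with small $|u|$ into $\{|u|\ge1\}$, and it sends $\{|u|\ge1\}$ into a bounded set. Hence $|t_i|\le|t_i-t_{i+p}|+C$. Applying~\eqref{eq:bmo} with $k\equiv p \pmod q$ and all indices, we get $\sum_i|t_i|\le Cq$.

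Let $\bar t_k(i)$ be the mean of $t_i,\dots,t_{i+k-1}$. By~\eqref{eq:bmo}, $|\bar t_k(i)-\bar t_k(i+k)|\le C$, and therefore $|\bar t_{2k}(i)-\bar t_k(i)|\le C$. Take $n$ with $q/2<2^n\le q$. Then $|\bar t_{2^n}(i)|\le C$ by the previous paragraph. Thus
\[
|t_i|=|\bar t_1(i)|\le C(n+1)\le C\log q.\qedhere
\]
\end{proof}

\subsection{The return map}
\begin{proof}[Proof of Lemma~\ref{lem:return}]
Take the orbit given by Lemma~\ref{lem:far}. Choose $c_0$ so small that $q^C\le e^{\sigma/(2\eps)}$ for each of the constants $C$ below.

\step1{The gaps of the orbit}
Let $T=[u_0,u_1]$ be the gap between neighbouring points of the orbit that contains $0$. It contains $W$, and $P(T)$ contains $\infty$. The $q$ gaps are permuted cyclically. So $T$ does not contain $\infty$, and the gaps $P^2(T),\dots,P^{q-1}(T)$ lie in $\{q^{-C}\le|u|\le q^C\}\subset X$. This proves (i).

It also shows that $R=P^{q-2}\colon P^2(T)\to T$ satisfies $\Sch R\le0$. If $u\in T\setminus W$, then both $u$ and $P(u)$ lie in $X$, because $\gamma_2\sigma<\sigma_0$. Since $h=R\circ P^2$, we get (ii).

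\step2{The last $q-2$ passes}
The ends of $P(T)$ are orbit points $u_p>0>u_{p+1}$. By~\eqref{eq:model}, $P^2(T)$ contains the $2q^{-C}$-neighbourhood of $\tau$ for some $C$. Let $U$ be the $q^{-C}$-neighbourhood of $\tau$.

At the ends of $P^2(T)$ we have $R'=h'(u_i)/(P^2)'(u_i)$. The function $\psi=(R')^{-1/2}$ is convex, so on all of $P^2(T)$
\begin{equation}\label{eq:min}
R'\ge\frac1{\max_{i=0,1}(P^2)'(u_i)}\ge q^{-C}.
\end{equation}
Apply~\eqref{eq:B1} to a point of $U$ and an end of $P^2(T)$. Since $|T|\le 2q^C$, we obtain $R'\le q^C$ on $U$, with a larger $C$. As $\psi$ is convex and $0<\psi\le q^C$, we also have $|\psi'|\le q^C$ on $U$. Thus
\[
|\log R'|\le C\log q,\qquad |R''/R'|\le q^C\quad\text{on }U.
\]
Put $L=\eps\log R'(\tau)$.

\step3{The first two passes}
Fix $\bar s'\in(\bar s,A^+)$, and let $\kappa<\min(A^+-\bar s',\phi(\bar s'))$. For $s\ge s^*+\sigma$, the distance $|\xi^--\xi^+|\le Cr$ is exponentially small compared with $e^{-\phi(s)/\eps}$. Applying Lemma~\ref{lem:pass}(i) twice, we get
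\begin{equation}\label{eq:two}
P^2(\xi^+\pm e^{-s/\eps})=\xi^-\pm e^{-\Phi_\pm(s)/\eps},\qquad \Phi_\pm\to\phi^2\ \text{ in }C^2[s^*+\sigma,\bar s'].
\end{equation}
So $\eps\log(P^2)'=s-\Phi_\pm+\eps\log\Phi_\pm'$ tends to $J$ in $C^1$ on this segment.

For $x\in W$ we have $s(P(x))=\phi(s(x))+o(1)$ if $s(x)\le A^+-\kappa$. Otherwise $s(P(x))\le\phi(A^+-\kappa)+o(1)$, by monotonicity. Hence, for small $\kappa$, Lemma~\ref{lem:pass}(ii) with a smaller value of $\eta$ gives $|\eps\log(P^2)'-J(s)|\le\eta/2$ on all of $W$.

Since $\phi^2(s^*+\sigma)>s^*+\sigma$, formula~\eqref{eq:two} shows that $|P^2(u)-\tau|\le e^{-\sigma/\eps}$ on $W$. So $P^2(W)\subset U$, and $R'=e^{L/\eps}(1+o(1))$ on $P^2(W)$. For $s\le\bar s$, the $s$-derivative of $\eps\log R'(P^2(u))$ is $O(q^Ce^{-\sigma/\eps})=o(1)$. This proves (iii).

Finally, $P^2(\xi^+)$ lies between the two points $P^2(\xi^+\pm e^{-\bar s'/\eps})$. So in~\eqref{eq:two} we may replace $\xi^-$ by $P^2(\xi^+)$ for $s\le\bar s$, changing $\Phi_\pm$ by $o(1)$. Applying $R$ gives (iv).
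\end{proof}

\section{Long cycles}\label{sec:long}
In the proof of Theorem~\ref{thm:A} the number $L$ was negligible. We now show that for Fibonacci rotation numbers it is of order $\eps\log q$. It can then create new zeros of $J+L$.

\begin{lemma}\label{lem:fib}
In the setting of Lemma~\ref{lem:return}, suppose that $p\bmod q$ and $q$ are consecutive Fibonacci numbers. If $q$ is large enough, then $L\ge c\,\eps\log q$.
\end{lemma}

\begin{proof}
We use the orbit $u_i$, with $u_0<0<u_1$, and the map $\hat P$ from the proof of Lemma~\ref{lem:far}. For disjoint arcs put
\[
\mu(I\times I')=\iint_{I\times I'}\frac{du\,dv}{(u-v)^2}.
\]
Under $\hat P$ the integrand is multiplied by $B$. So one iteration increases $\mu(I\times I')$ by a factor of at most $C$. It does not increase it at all if $I$ and $I'$ lie in an arc without break points.

Let $1\le k\le q/70$. Among the arcs $[u_i,u_{i+4k}]$ take the shortest one in the round metric of the projective line, and let $i=i'$ be its index. Its two neighbours of the same form are at least as long. Therefore
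\[
\mu\bigl([u_{i'-4k},u_{i'}]\times[u_{i'+4k},u_{i'+8k}]\bigr)\ge\log(4/3).
\]

The partial quotients of $p/q \bmod 1$ are bounded. Hence, for $n\le q$, the points $jp/q$ with $0\le j<n$ cut $\mathbb R/\mathbb Z$ into arcs of length $\asymp1/n$. So there is $0\le j<\min(q,Cq/k)$ such that $i=i'-jp$ lies in $[-3k,-k]$ modulo $q$. For the same reason, at most $C$ of the first $j$ images of the arc $[u_{i-4k},u_{i+8k}]$ contain a break point. Pulling the last inequality back by $\hat P^j$, we obtain
\[
\mu\bigl([u_{-7k},u_{-k}]\times[u_k,u_{7k}]\bigr)\ge c.
\]

Put $n=\lfloor q/10\rfloor$. The arc $[u_{-n},u_n]$ does not contain $\infty$, which lies between $u_p$ and $u_{p+1}$. Summing over $k=1,7,49,\dots$, we get
\[
c\log q\le\mu\bigl([u_{-n},u_{-1}]\times[u_1,u_n]\bigr)\le\log\Bigl(1+\frac{\min(|u_{-n}|,u_n)}{u_1-u_{-1}}\Bigr).
\]
The minimum here is bounded. Otherwise $P$ would map all orbit points outside $[u_{-n},u_n]$ into this segment, although they form more than half of the orbit. Thus $|u_0|,u_1\le Cq^{-c}$.

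By~\eqref{eq:model}, for small $u\in T\setminus W$,
\[
(P^2)'(u)\asymp\frac1{|u|\,|H(P(u))|}\le C|u|^{\gamma_1^2-1}.
\]
The lemma now follows from~\eqref{eq:min}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, item 1]
By Lemma~\ref{lem:real} there is a system $f_0$ with $\gamma>1$, $A^+<A^-$ and $J\le0$, such that $J$ has exactly $N$ zeros in $(s^*,A^+)$ and $J''<0$ at each of them. Surround these zeros by disjoint segments $V_1,\dots,V_N$ on which $J''<0$. Choose $\sigma$ and $\bar s$ so that the segments lie inside $(s^*+\sigma,\bar s)$, and choose $\delta$ as in Section~\ref{sec:main}.

For small $a>0$ and large $n$ take a Fibonacci number $q\in[e^{an},2e^{an}]$. Take the fraction $p/q\in(n,n+1)$ as in Lemma~\ref{lem:fib}. Since $\rho\asymp1/\eps$, Lemmas~\ref{lem:return} and~\ref{lem:fib} give $a/C\le L\le Ca$ whenever $\rho(\eps)=p/q$. The constant $C$ is independent of $a$ and of the system $f$ near $f_0$.

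Fix $a$ so small that $J+2Ca<0$ at the ends of all $V_i$. Then shrink the neighbourhood of $f_0$ so that, for all its systems, this inequality and $J''<0$ persist and $\max_{V_i}J>-a/(2C)$. Now $J+L$ has exactly two zeros in each $V_i$, and $|J'|$ is bounded below at these zeros.

As in Step 4 of the proof of Theorem~\ref{thm:A}, take $\eps_*$ with $d(\eps_*)=0$. Consider the segment $\{\xi^++e^{-s/\eps}:s\in V_i\}$. By~\eqref{eq:Delta}, $\Delta$ changes sign on it, both for $\eps=\eps_*$ and for nearby $\eps$. By Lemma~\ref{lem:return}(iii), $\Delta'$ has only two zeros on it, so the zeros of $\Delta$ there are isolated. We obtain at least $N$ canard limit cycles.

Finally, by Lemma~\ref{lem:real} an arbitrarily small perturbation of $f_0$ makes $J<0$ on $(s^*,A^+]$. So our neighbourhood contains an open set of regular systems with $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, item 2]
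Fix $l=2j$ and $n$. Consider the systems that have, for some $\eps<1/n$, exactly $l$ closed trajectories, all hyperbolic and all crossing the interior of $\Sigma^-$ transversally. They form an open set. By Baire's theorem it suffices to show that this set is dense.

Given a system, take a small $\eps_0<1/n$ such that $\rho(\eps_0)$ equals the golden mean modulo $1$. By Herman's theorem~\cite{He}, a $C^\infty$ circle diffeomorphism with this rotation number is $C^\infty$-conjugate to a rotation. In particular, every trajectory crosses the interior of $\Sigma^-$ transversally within a bounded time. This property is stable under perturbation.

In the linearizing coordinate $v$, approximate $P$ by $v\mapsto v+2\pi p/q+\nu\sin(jqv)$, with $p/q$ close to $\rho(\eps_0)$ and then $\nu$ small. This map has exactly $2j$ periodic orbits, all hyperbolic. Write it as $P\circ\Psi$, with $\Psi$ close to the identity.

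Let $P_y$ be the transition map from $\Gamma$ to the level $y$. Let $\chi(y)$ be a smooth function equal to $0$ for $y\le2$ and to $1$ for $y\ge3$. The curves $y\mapsto P_y\bigl(x+\chi(y)(\Psi(x)-x)\bigr)$ are the trajectories, at $\eps=\eps_0$, of a small perturbation of $f$ supported in $2\le y\le3$. Its Poincar\'e map is $P\circ\Psi$.
\end{proof}

\section{Unconnected slow curves}\label{sec:unconn}
Following~\cite{SS}, call a slow curve \emph{simple unconnected} if it consists of two components $M_1$ and $M_2$, contractible or not, whose projections to the $y$-circle are disjoint arcs, and each component is nondegenerate with exactly two folds. Each component defines its own map $\phi_i$. We call a trajectory a canard if it passes from $M_i^+$ to $M_i^-$ over a fixed compact subset of the interior of the projection of $M_i$.

Fix short vertical segments that cross $M_i^-$ near its left end and $M_i^+$ near its right end. A \emph{grand canard} from $M_1$ to $M_2$ is a trajectory that crosses the segment on $M_1^-$ and then, in the same pass, the segment on $M_2^+$. A grand canard from $M_2$ to $M_1$ is defined in the same way. The next theorem confirms Conjectures 1 and 2 of~\cite{SS}. The plan of its proof is the one outlined there and attributed to Kleptsyn.

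\begin{theorem}\label{thm:C}
Locally in the space of systems with a simple unconnected slow curve, a residual set of systems has grand canards of both kinds simultaneously, for $\eps$ in a sequence of intervals accumulating at zero.

For every $l$, the open set $\mathcal U_l$ of systems for which $\phi_2\circ\phi_1$ has at least $l$ hyperbolic interior fixed points is nonempty. For a residual subset of $\mathcal U_l$ the intervals can be chosen so that there are also at least $2l$ hyperbolic one-pass canard cycles.
\end{theorem}

\begin{proof}
As in Lemma~\ref{lem:real}, we can make $A_1^\pm$ large and then choose $\phi_1$ freely away from the ends. In particular, its graph can cross that of $\phi_2^{-1}$ transversally $l$ times. So $\mathcal U_l$ is nonempty.

Place a section in each of the two gaps between the projections. The proof of Lemma~\ref{lem:pass}(i) applies to the passage of each component, with the lines $x=0$ and $x=\pi$ replaced by two graphs that separate its branches. It uses neither convexity nor the sign of $f$ in the gaps. We get points $\xi_i^\pm$, which we lift to $\mathbb R$ by continuing fixed lifts of the Fenichel trajectories. Put $d_1=\xi_1^--\xi_2^+$ and $d_2=\xi_2^--\xi_1^+$.

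In a gap, let $\omega(y)=2\pi/\int_0^{2\pi}dx/f(x,y,0)$. On compact parts of the gap, the variable $\vartheta=\omega(y)\int_0^xdx'/f(x',y,0)$ satisfies $\vartheta-x=O(1)$ and $\eps\,d\vartheta/dy=\omega+O(\eps)$. Within distance $\theta$ of a fold, $x$ changes by $O(\theta/\eps)$. Along the branches it changes by $O(1)$. Therefore $\eps d_i\to\Omega_i=\int\omega\,dy\ne0$, where the integral is over the gap that follows $M_i$.

Take a nonzero smooth function $\chi(y)\ge0$ supported in the gap that follows $M_2$. Consider the systems $(1+\nu\chi)f$ with $0\le\nu\le\nu_0$, where $\nu_0$ is arbitrarily small. They have the same $\phi_i$ and the same $d_1$, while $\Omega_2$ depends strictly monotonically on $\nu$.

Since $|d_1|\to\infty$, there are arbitrarily small $\eps$ with $d_1\in2\pi\mathbb Z$. For such an $\eps$, if it is small enough, $d_2$ changes by more than $2\pi$ as $\nu$ runs over $[0,\nu_0]$. So $d_2\in2\pi\mathbb Z$ for some $\nu$. Then $S_1^-$ continues into $S_2^+$, and $S_2^-$ continues into $S_1^+$. These are the two grand canards.

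For this $\eps$ and $\nu$, Lemma~\ref{lem:pass}(i), which is uniform in $\nu$, gives
\[
P(\xi_1^+\pm e^{-s/\eps})=\xi_1^+\pm e^{-\Phi_\pm(s)/\eps}.
\]
Here $\Phi_\pm$ is $C^1$-close to $\phi_2\circ\phi_1$ near the $l$ hyperbolic fixed points of the latter. Each of these points yields one hyperbolic canard cycle for each sign.

All these properties persist under small changes of $f$ and $\eps$. So, for each $n$, the systems that have them for some $\eps<1/n$ form an open and dense set. Baire's theorem completes the proof.
\end{proof}

\end{document}
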